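# Global Dynamics, Data Use, and Welfare in a Data Economy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the data-economy growth model of Cong, Xie, and Zhang (2021) from every initial state. When the limit on data generation is set aside, one inequality is necessary and sufficient for an equilibrium to exist. The equilibrium and the social optimum are then unique and converge monotonically to their balanced growth paths. An exact formula for long-run data use shows that the market overuses data for some parameters and underuses them for others. Even where overuse occurs, it is an income effect: every constant data tax lowers welfare, and a moderate data subsidy raises it. We also identify the initial states from which the limit on data generation binds. When intertemporal substitution is inelastic, the constrained planner escapes this limit in finite time, with no permanent loss of output.

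## 1. Introduction

Consumer data help firms innovate, but supplying them costs consumers privacy. Whether markets use too much or too little data is therefore a central question for growth policy. The answer depends on the whole path of the economy, because privacy is given up today while the resulting knowledge pays off for decades.

Cong, Xie, and Zhang (2021), henceforth CXZ, study this question by adding data to the research technology of Romer (1990) and Jones (1995). Their main result is that the market and the planner have the same growth rate on the balanced growth path (BGP) but different shares of labor in R&D. Using numerical comparisons and informal arguments, they conclude that the market employs too few researchers and too much data. Their simulations of the planner's economy also point to a growth trap. This leaves open whether other equilibria exist, whether the BGP is reached, when data are overused, and what a data tax does to welfare.

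We answer these questions in their baseline model. We first extend the main result from the BGP to every initial state and determine the exact parameter range on which it holds (Proposition 1). Convergence is proved and is not imposed as a selection rule. We also give a necessary and sufficient condition for R&D to be understaffed in every state (Proposition 2).

We next show that overuse is not a general property of the model (Proposition 3). It never occurs when the elasticity of intertemporal substitution is at least one. When it does occur, the reason is that the market economy is poorer, and poorer consumers sell more privacy. Accordingly, from every initial state, welfare falls with any constant data tax and rises with a data subsidy up to an explicit rate (Proposition 4).

Finally, we restore the constraint that data cannot grow much faster than consumption. It is slack along the entire transition exactly when the initial state is at or above a threshold (Proposition 5). For an elasticity of substitution below one, the case CXZ emphasize, we show that the planner facing a binding constraint joins an unconstrained optimal path in finite time (Proposition 6). We do not characterize decentralized equilibria in which the constraint binds.

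Our paper adds to the literature on data and growth, including Jones and Tonetti (2020), Farboodi and Veldkamp (2021), Li et al. (2024), and Liao et al. (2024). The closest later study is Cong et al. (2022). They find underuse of data and a role for subsidies on the BGP of a different model, with logarithmic utility and fully endogenous growth, and contrast this with the overuse in CXZ. We show that both outcomes arise within the CXZ model and that the case for a subsidy holds under either.

We also build on work on transitions in semi-endogenous growth. Arnold (2006) establishes a unique trajectory converging to the BGP in the Jones model with constant returns to labor in R&D. Grossmann et al. (2013) compute optimal R&D subsidies along the transition. Our proofs use monotone dynamical systems (Smith 1995), the ironing conditions of Mussa and Rosen (1978), and a relation between the Hamiltonian and the value function of the kind used by Skiba (1978) and Michel (1982).

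## 2. The Model

The environment is the baseline model of CXZ. Throughout, $\gamma>0$, $\sigma>1$, $\beta,\xi,\zeta\in(0,1)$, and $\rho>n>0$. We write

$$\delta=\rho-n,\qquad \alpha=\xi/\sigma,\qquad \Delta=1-\zeta+\alpha(\gamma-1).$$

### 2.1. Representative Consumers

Population is $L(t)=L_0e^{nt}$. Each consumer supplies one unit of labor and chooses consumption $c$ and data sales $\varphi$ to maximize

$$\int_0^\infty e^{-\delta t}U\,dt,\qquad U=\frac{c^{1-\gamma}-1}{1-\gamma}-\varphi^\sigma, \tag{1}$$

with logarithmic utility at $\gamma=1$. Assets follow $\dot a=(r-n)a+w+p_\varphi\varphi-c$, less any lump-sum tax, subject to a no-Ponzi condition. Data generation is limited by

$$\dot\varphi/\varphi\le \dot c/c+s,\qquad s\ge 0. \tag{2}$$

CXZ derive their Euler equations with (2) slack. We likewise set it aside until Section 4. The consumer's problem is then concave, and its solution is characterized by

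$$\frac{\dot c}{c}=\frac{r-\rho}{\gamma},\qquad \sigma\varphi^{\sigma-1}=p_\varphi c^{-\gamma},\qquad e^{-\delta t}c^{-\gamma}a\to0. \tag{3}$$

CXZ use the middle condition only in growth rates. Its level form is what determines how much data the market uses.

### 2.2. Producers

Let $l$ be the share of labor in R&D and $N$ the number of varieties, with $N(0)=N_0>0$. Final output is $[(1-l)L]^\beta\int_0^Nx(j)^{1-\beta}dj$. Each variety is supplied by a monopolist with marginal cost $\psi>0$. With $A=[(1-\beta)^2/\psi]^{1/\beta-1}$, monopoly pricing gives the wage $w=\beta AN$ and the profit $\pi=\beta(1-\beta)A(1-l)L$. A patent is worth $V$, the present value of $\pi$.

Knowledge growth and consumption satisfy

$$g\equiv\dot N/N=\eta N^{\zeta-1}L\varphi^\xi l^{1-\xi},\qquad c=BN(1-l), \tag{4}$$

where $\eta>0$ and, in the market, $B=B_D=\beta(2-\beta)A$.

Innovators pay $p_\varphi/\omega$ per unit of data, and the government balances its budget by lump-sum transfers. The constant $\omega>0$ represents a tax if $\omega<1$ and a subsidy if $\omega>1$. Free entry requires $(1-\xi)\dot NV=wlL$ and $\omega\xi\dot NV=p_\varphi\varphi L$.

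### 2.3. Equilibrium Definition and the Planner's Problem

An equilibrium is a path on which these conditions hold and markets clear, including the asset market, $aL=NV$. Every equilibrium is interior. Since $V>0$, demand for data would be unbounded at $p_\varphi=0$. At a positive price consumers supply data, so research is active. Positive consumption requires $l<1$.

Set $z=l/(1-l)$ and $q=c^{-\gamma}NV/L$. Using $\dot V=rV-\pi$, the equilibrium conditions are equivalent to (4) and

$$\sigma\varphi^\sigma=\omega\xi gq,\qquad \kappa c^{1-\gamma}z=(1-\xi)gq, \tag{5}$$

$$\dot q=[\delta+(1-\iota)g]q-\theta\kappa c^{1-\gamma},\qquad e^{-\delta t}q\to0, \tag{6}$$

with the constants in the first row below.

| Economy | $B$ | $\kappa$ | $\theta$ | $\iota$ |
|---|---|---|---|---|
| Decentralized ($D$) | $\beta(2-\beta)A$ | $1/(2-\beta)$ | $1-\beta$ | $0$ |
| Planner ($S$) | $\beta[(1-\beta)/\psi]^{1/\beta-1}$ | $1$ | $1$ | $\zeta$ |

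The planner chooses intermediate inputs efficiently, so $B_S>B_D$, and maximizes (1) subject to (4). With $\ln N$ as the state, the Hamiltonian is $H=U+qg$. Its optimality conditions are (5)–(6) with $\omega=1$ and the constants in the second row.

Both economies have a single effective state variable. Define

$$M(l)=\frac{l}{(1-l)^\gamma},\quad h=M^\alpha l^{1-\xi},\quad P=\frac Mh,\quad X=\eta\left(\frac{\omega\kappa\alpha B^{1-\gamma}}{1-\xi}\right)^{\alpha}\frac{L}{N^\Delta}. \tag{7}$$

Then (4)–(5) give

$$g=Xh(l),\qquad q=\frac{\kappa(BN)^{1-\gamma}}{1-\xi}\frac{P(l)}X,\qquad \varphi^\sigma=\frac{\omega\kappa\alpha}{1-\xi}(BN)^{1-\gamma}M(l). \tag{8}$$

When $\Delta>0$, the state $X$ measures population relative to knowledge.

## 3. Data Economy on and off the Balanced Growth Path

All proofs are in the Appendix.

### 3.1. Growth Rate and Labor Share from Any Initial State

**Proposition 1.** *Fix any $N_0,L_0,\omega>0$ and consider the condition*

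$$\delta\Delta>(1-\gamma)n. \tag{9}$$

*(i) If (9) holds, there is exactly one equilibrium and exactly one social optimum. In each economy $l=\ell(X)$ for a smooth, strictly increasing function $\ell$ that does not depend on $\omega$. The variables $g$, $l$, and $X$ converge monotonically to*

$$g^*=\frac n\Delta,\qquad l^*=\left[1+\frac{\delta+(\gamma-\iota)g^*}{\theta(1-\xi)g^*}\right]^{-1},\qquad X^*=\frac{g^*}{h(l^*)}. \tag{10}$$

*The growth rates of $c$ and $\varphi$ converge to $g^*$ and $(1-\gamma)g^*/\sigma$.*

*(ii) If (9) fails, no equilibrium exists and the planner can attain infinite utility.*

The limits are the BGP values in Propositions 1–4 of CXZ. Proposition 1 shows that they describe the long run of every equilibrium, so cycles and self-fulfilling stagnation are impossible.

Condition (9) always holds for $\gamma\ge1$. For $\gamma<1$, the online appendix of CXZ states the weaker condition $\rho\Delta>(1-\gamma)n$. The difference arises because their calculation uses $r^*=\rho+n+\gamma g^*$, whereas the Euler equation gives $r^*=\rho+\gamma g^*$. We assume (9) from now on.

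### 3.2. Misallocation of Labor

In this subsection and the next, $\omega=1$. Let

$$\Gamma=\frac{(B_D/B_S)^{1-\gamma}}{2-\beta}.$$

By (8), $\Gamma$ is the ratio of the market's privacy cost to the planner's at equal $N$ and $l$.

**Proposition 2.** *In the long run, $l_D^*<l_S^*$ for all parameter values. The market employs fewer researchers than the planner in every state $(N,L)$ if and only if $(1-\beta)\Gamma^\alpha\le1$.*

Innovators capture only part of the return to research, as in Jones (1995). Data add an opposing force. Monopoly lowers consumption, which can make consumers more willing to sell data, and more data make researchers more productive. This force dominates only when $\gamma$ is large. With $\beta=2/3$ and $\alpha=1/3$, the condition holds for $\gamma$ up to about 14.7.

### 3.3. Overuse and Underuse of Data

Consider the two economies with the same population path and arbitrary initial knowledge. Let $R_N=\lim N_D/N_S$ and $R_\varphi=\lim\varphi_D/\varphi_S$, and put $\Pi=\Gamma M(l_D^*)/M(l_S^*)$.

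**Proposition 3.** *The limits exist and satisfy*

$$R_N^\Delta=\Pi^\alpha(l_D^*/l_S^*)^{1-\xi},\qquad R_\varphi^\sigma=\Pi\,R_N^{1-\gamma}. \tag{11}$$

*(i) Data are overused in the long run, meaning $R_\varphi>1$, if and only if*

$$(\gamma-1)(1-\xi)\ln(l_S^*/l_D^*)>(1-\zeta)\ln(1/\Pi).$$

*(ii) If $\gamma\le1$, then $R_\varphi<1$. For each $\gamma>1$, $R_\varphi>1$ when $\zeta$ is sufficiently close to one.*

*(iii) If $\Pi<1$, a planner who takes over the market's BGP immediately multiplies data use by more than $\Pi^{-1/\sigma}$.*

The second formula in (11) separates two effects. The factor $\Pi$ compares the two allocations at equal knowledge. The factor $R_N^{1-\gamma}$ is the income effect of having accumulated less knowledge. Table 1 evaluates the formulas.

**Table 1. Long-run labor shares and relative data use**

| Parameters | $l_D^*$ | $l_S^*$ | $\Pi$ | $R_\varphi$ |
|---|---|---|---|---|
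| Benchmark | 0.056 | 0.202 | 0.201 | 2.10 |
| $\zeta=0.25$ | 0.051 | 0.148 | 0.289 | 0.94 |
| $\xi=0.95$ | 0.005 | 0.022 | 0.260 | 0.94 |
| $\gamma=1.25$ | 0.109 | 0.492 | 0.088 | 0.60 |

*Notes.* The benchmark is Table 2 of CXZ: $\beta=2/3$, $\gamma=2.5$, $\rho=0.03$, $n=0.02$, $\xi=0.5$, $\zeta=0.85$, $\sigma=1.5$. Each other row changes one parameter.

CXZ report overuse by a factor of four to five and describe it as most severe for small $\zeta$ and large $\xi$. The exact factor at the benchmark is 2.10, and moving far enough in either direction turns overuse into underuse. At the benchmark the market holds only 16% of the planner's long-run knowledge. A planner inheriting that economy would at once multiply data use by more than 2.9.

### 3.4. Data Taxes and Subsidies

CXZ show that a constant data tax leaves BGP growth rates and labor shares unchanged. It does, however, change levels and welfare.

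**Proposition 4.** *Fix any initial state of the decentralized economy.*

*(i) Raising $\omega$ strictly raises $N(t)$, $l(t)$, and $\varphi(t)$ at every $t>0$. The long-run elasticities of $N$ and $\varphi$ with respect to $\omega$ are $\alpha/\Delta$ and $(1-\zeta)/(\sigma\Delta)$.*

*(ii) Equilibrium welfare has a strictly positive derivative in $\omega$ throughout $(0,2-\beta]$.*

*(iii) At $\omega=1$, holding the labor allocation fixed, the marginal social benefit of data exceeds $(2-\beta)/(1-\beta)$ times their marginal privacy cost at every date.*

Thus every constant tax on data lowers welfare, counting both privacy costs and the transition. With $\beta=2/3$, welfare is still rising when the government pays a quarter of the price of data. Consumers in this model bear and price the full privacy cost of their data, while innovators receive only part of the benefit. A long-run ratio $R_\varphi>1$ is therefore no reason to tax data.

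## 4. Transitional Dynamics under the Data Constraint

### 4.1. When the Constraint Binds

**Proposition 5.** *For each economy and each $s\ge0$, there is $\hat X\in[0,X^*)$ such that the path in Proposition 1 satisfies (2) at all dates if and only if $X(0)\ge\hat X$. Let*

$$\bar s=\frac{n}{\xi(\sigma-1)}.$$

*If $s<\bar s$, then $\hat X>0$. If $s\ge\bar s$, $\gamma\ge1$, and $\gamma(1-\xi)\ge\xi(\sigma-1)$, then $\hat X=0$.*

When $X(0)\ge\hat X$, the planner's path remains the unique optimum under (2). The market's path remains an equilibrium, and it is the only one satisfying (3). At the benchmark, this covers every initial state exactly when $s\ge0.08$.

### 4.2. Implications for the Growth Trap

Following CXZ, we study a binding constraint in the planner's economy. Write $\chi=\varphi/c$. We use (2) in integrated form: $e^{-st}\chi(t)$ is nonincreasing and is at most an inherited ratio $\chi_0>0$. Downward jumps are allowed.

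**Proposition 6.** *Let $\gamma>1$. For every $s\ge0$ and all $N_0,L_0,\chi_0>0$, the constrained planner's problem has a solution. There is a finite date after which every solution follows the unconstrained policy $\ell_S$. Consequently, the ratios of $N$, $c$, and $\varphi$ to their values on the unconstrained optimal path converge to one.*

The feedback from consumption to data makes this problem nonconvex. At a fixed $\chi$, the growth rate of knowledge is proportional to $N^{\zeta+\xi-1}$, which increases with $N$ at the benchmark. Nevertheless, the trap is temporary. CXZ suggest that delayed growth can leave output lower even after the BGP is reached. For a given population path, the relative output gap in fact vanishes, so the gains from relaxing (2) are transitional.

## 5. Conclusion

The growth rates and labor shares found by CXZ describe the long run from every initial state, exactly when (9) holds. Their overuse conclusion holds on only part of that range, and it never justifies a constant data tax. Two questions remain open: decentralized equilibria in which (2) binds, and policies that vary over time.

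## Appendix. Proofs of Lemmas and Propositions

### A.1. The Reduced System

Put $u=\ln X$, $v=\ln P(l)$, $f=\theta(1-\xi)$, and $b=\gamma-\iota-\Delta$. The function $P=l^{\xi-\alpha}(1-l)^{-\gamma(1-\alpha)}$ increases from zero to infinity, so $l$, $h$, and $z$ are smooth increasing functions of $v\in\mathbb R$. Equations (6)–(8) give

$$\dot u=n-\Delta g,\qquad \dot v=\rho+bg-\frac{fg}z=\rho-XF(l),\qquad F\equiv h\left(\frac fz-b\right), \tag{A.1}$$

$$\frac d{dt}\ln(e^{-\delta t}q)=g\left(1-\iota-\frac fz\right),\qquad \ln q=\text{const}+(1-\gamma)\ln N+v-u. \tag{A.2}$$

When $\Delta>0$, let $\delta^*=\delta+(\gamma-1)g^*$. Condition (9) is equivalent to $\Delta>0$ and $\delta^*>0$.

We use Kamke's comparison theorem (Smith 1995, Chapter 3). For a smooth planar system with negative off-diagonal partial derivatives, the order $u_1\le u_2$, $v_1\ge v_2$ is preserved forward in time. This remains true if the first path solves a system with a smaller $u$-component and a larger $v$-component.

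**Lemma 1.** *A solution of (A.1) on $[0,\infty)$ satisfies $e^{-\delta t}q\to0$ if and only if (9) holds and the solution converges to $(X^*,l^*)$. Under (9), each $X(0)>0$ admits exactly one such solution. These solutions lie on a smooth graph $l=\ell(X)$ with $\ell'>0$.*

*Proof.* Let primes denote derivatives with respect to $\ln N$:

$$u'=n/g-\Delta,\qquad v'=\rho/g+b-f/z,\qquad g=e^uh. \tag{A.3}$$

Both off-diagonal partial derivatives are negative. Hence $(-u',v')$ solves a linear system with positive off-diagonal coefficients. If a nonconstant solution ever has $u'\le0\le v'$ or $v'\le0\le u'$, the same signs hold strictly thereafter. In particular, $v$ is eventually monotone, and $l$ has a limit $l_\infty\in[0,1]$.

*Convergence.* Suppose $e^{-\delta t}q\to0$. If $l_\infty=1$, (A.2) shows that $e^{-\delta t}q$ eventually increases, a contradiction. If $l_\infty=0$, then $h$ is bounded, so the equation for $\dot u$ keeps $X$ away from zero. Then

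$$\dot P=\rho P-X(1-l)^{1-\gamma}(f-bz)$$

is eventually below a negative constant, contradicting $P>0$. Thus $0<l_\infty<1$.

If $\Delta<0$, then $\dot X\ge CX^2$ for some $C>0$, and $X$ explodes in finite time. If $\Delta=0$, then $\gamma<1$, $u$ is linear in $t$, and $\ln N$ grows exponentially, so $e^{-\delta t}q\to\infty$ by (A.2). Therefore $\Delta>0$.

The equation $d(1/X)/dt=-n/X+\Delta h$ now gives $g\to g^*$. Then $\dot v$ converges, necessarily to zero, so the path tends to a rest point. Along any such path, (A.2) gives $\ln(e^{-\delta t}q)=-\delta^*t+O(1)$. Transversality thus holds exactly when $\delta^*>0$. In that case the unique rest point satisfies

$$f/z^*=\rho/g^*+b=\delta^*/g^*+1-\iota>0,$$

which is (10).

*Uniqueness.* The quantity $J=v-(\rho/n)u$ satisfies

$$J'=f/z^*-f/z. \tag{A.4}$$

Suppose two convergent solutions have $u_1(0)=u_2(0)$ and $v_1(0)>v_2(0)$. Comparison in (A.3) gives $v_1\ge v_2$ throughout. Hence $J_1-J_2$ is positive and nondecreasing, contradicting convergence to the same point.

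*Existence.* At the rest point, the Jacobian of (A.3) has determinant $-nf(dz/dv)/(gz^2)<0$. The point is a saddle. Because the off-diagonal entries are negative, its stable eigenvector has two positive components.

On its stable manifold, $u'v'>0$ away from the rest point. Indeed, $u'\le0\le v'$ would imply $v'>0$ and $J'>0$ thereafter. By (A.4), $v$ would then exceed $v^*$ and keep rising. The opposite signs are excluded in the same way. So the manifold is a smooth increasing graph, with $u',v'>0$ on the lower branch and $u',v'<0$ on the upper branch.

Follow either branch backward and suppose $u$ has a finite limit. Then $v$ must diverge, since there is no other rest point. On the lower branch, $v\to-\infty$ implies $F\to\infty$, contradicting $\dot v>0$. On the upper branch, $v\to\infty$ implies $dv/du\to-b/\Delta$, so $v$ cannot diverge while $u$ stays bounded. The graph therefore covers every $X>0$. Q.E.D.

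**Lemma 2.** *(i) As $X\to0$ along the graph, $l\to0$, $g\to0$, $P/X\to f/\delta$, and $\dot v\to n$. (ii) If $\gamma\ge1$, then $PF$ is nonincreasing in $l$, $F$ is strictly decreasing wherever it is positive, and $\dot v<n$ along the graph.*

*Proof.* Follow the lower branch backward. Since $\dot u\le n$, the limit $X\to0$ corresponds to $t\to-\infty$. Also $g\to0$. A positive limit of $l$ would imply $\dot v\to\rho$ with $v$ bounded, so $l\to0$. The ratio $y=P/X$ satisfies

$$\dot y=[\delta+(\gamma-\iota)g]y-f(1-l)^{1-\gamma}.$$

The coefficients of this linear equation tend to $\delta>0$ and $f$, so $y\to f/\delta$ as $t\to-\infty$. Hence $\dot v=\rho+bg-f(1-l)^{1-\gamma}/y\to n$.

For $\gamma\ge1$, we have $b\ge(\gamma-1)(1-\alpha)\ge(\gamma-1)f$. The derivative of $PF=(1+z)^{\gamma-1}(f-bz)$ in $z$ is therefore

$$(1+z)^{\gamma-2}[(\gamma-1)f-b-\gamma bz]\le0.$$

This gives both monotonicity claims.

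Finally, $\dot v\ge n$ is equivalent to $\delta y\ge PF$, and can occur only on the lower branch. There $PF$ is nonincreasing in time, and $\dot y/y=\dot v-n+\Delta g>0$ whenever $\dot v\ge n$. Once true, $\dot v\ge n$ would thus persist, contradicting convergence. Q.E.D.

**Lemma 3.** *Let $W(N_0,L_0,\omega)$ be the utility of the path in Lemma 1. It is continuously differentiable. Let $\partial$ denote differentiation in $\ln N_0$, $\ln L_0$, or $\ln\omega$, and put $\nu(t)=\partial\ln N(t)$. Then*

$$\begin{aligned}\partial W=\frac{q(0)\nu(0)}\kappa+\int_0^\infty e^{-\delta t}\Big\{&\Big[(1-\theta)c^{1-\gamma}+\frac{(\zeta-\iota)gq}\kappa\Big]\nu\\&+\frac{gq}\kappa\,\partial\ln L_0+\Big(\frac1\kappa-\omega\Big)\xi gq\,\partial\ln\varphi\Big\}\,dt.\end{aligned} \tag{A.5}$$

*Proof.* On the graph, $\dot u$ is a smooth decreasing function of $u$, so $|\partial u(t)|\le|\partial u(0)|$. By (7)–(8), the quantities $\nu$, $\partial\ln l$, and $\partial\ln\varphi$ are bounded in $t$. After discounting, $c^{1-\gamma}$, $q$, and $\varphi^\sigma$ are $O(e^{-\delta^*t})$. These bounds are locally uniform in $(N_0,L_0,\omega)$, so we may differentiate under the integral. Equations (4)–(5) give

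$$\partial U=c^{1-\gamma}\nu-\frac{(1-\xi)gq}\kappa\,\partial\ln l-\omega\xi gq\,\partial\ln\varphi,$$

$$\dot\nu=g[\partial\ln L_0-(1-\zeta)\nu+\xi\,\partial\ln\varphi+(1-\xi)\,\partial\ln l].$$

Eliminate $\partial\ln l$, integrate $-e^{-\delta t}q\dot\nu/\kappa$ by parts, and use (6). Q.E.D.

### A.2. Proof of Proposition 1: Existence, Uniqueness, and Convergence

Lemma 1 and (8) prove every claim about the market.

For the planner, suppose (9) holds, and let $W(N,L)$ be the utility of the path in Lemma 1. Formula (A.5) gives $NW_N=q>0$ and $W_L>0$. The Hamiltonian is strictly concave in $(l,\varphi)$, so (5) identifies its unique maximizer. Differentiating $W$ along the path yields, in every state,

$$\delta W=\max_{l,\varphi}\{U+NW_Ng\}+nLW_L.$$

Consequently, every feasible plan satisfies

$$\int_0^Te^{-\delta t}U\,dt\le W(N_0,L_0)-e^{-\delta T}W(N(T),L(T)),$$

where the gap is the discounted integral of the shortfall in the Hamiltonian. Neither $N$ nor $L$ can fall, so $W(N(T),L(T))\ge W(N_0,L_0)$. Letting $T\to\infty$ proves optimality. Equality requires the maximizing controls almost everywhere, which proves uniqueness.

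If (9) fails, then $\gamma<1$, and $\bar g=\delta/(1-\gamma)$ satisfies $\Delta\bar g\le n$. Let the planner wait and then hold $l=1/2$ and $g=\bar g$. By (4), $\varphi^\sigma/N^{1-\gamma}$ is proportional to $(N^\Delta/L)^{1/\alpha}$. This ratio is nonincreasing, and it is arbitrarily small after a long enough wait. Thus $U\ge CN^{1-\gamma}-1/(1-\gamma)$ for some $C>0$. Since $e^{-\delta t}N^{1-\gamma}$ is then constant, utility is infinite. Q.E.D.

### A.3. Proof of Proposition 2: Labor Allocations

The inequality $l_D^*<l_S^*$ follows from (10). In a common state, $X_D=\Gamma^\alpha X_S$.

If $\gamma<1$, then $\Gamma<1$, so the stated condition holds and $u_D<u_S$ initially. In (A.3), the two economies have the same $u$-component and the market has the larger $v$-component. If $v_D\ge v_S$ initially, comparison would preserve this inequality, contradicting $l_D^*<l_S^*$.

If $\gamma\ge1$, put $\tilde u=\ln(fX)$ and use $f\ln N$ as the clock. The vector field becomes

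$$\left(\frac n{e^{\tilde u}h}-\frac\Delta f,\quad \frac\rho{e^{\tilde u}h}+\frac bf-\frac1z\right).$$

Since $f_D<f_S$ and $b_D>b_S\ge0$, the market has the smaller first component and the larger second component. The stated condition says that $\tilde u_D\le\tilde u_S$ initially, so the same argument applies.

Conversely, Lemma 2(i) gives $(l_D/l_S)^{\xi-\alpha}\to(1-\beta)\Gamma^\alpha$ as $X_S\to0$. If this limit exceeds one, the market employs more researchers in some states. Q.E.D.

### A.4. Proof of Proposition 3: Data Use

In both economies $Xh(l)\to g^*$. Hence $R_N^\Delta=\Gamma^\alpha h(l_D^*)/h(l_S^*)$, which is the first formula in (11). The second follows from (8). Eliminating $R_N$ gives

$$R_\varphi^{\sigma\Delta}=\Pi^{1-\zeta}(l_S^*/l_D^*)^{(\gamma-1)(1-\xi)},$$

which proves (i).

If $\gamma\le1$, then $\Pi<\Gamma<1$, so $R_\varphi<1$. If $\gamma>1$ and $\zeta\to1$, the labor shares have distinct limits in $(0,1)$ and $\Pi^{1-\zeta}\to1$. This proves (ii).

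If $\Pi<1$, then $R_N<1$. A planner inheriting the market's BGP has $X_S=X_S^*R_N^{-\Delta}>X_S^*$ and so chooses $l>l_S^*$. By (8), $(\varphi_S/\varphi_D)^\sigma>1/\Pi$ at that date. Q.E.D.

### A.5. Proof of Proposition 4: Taxes and Subsidies

Differentiate with respect to $\ln\omega$. Then $\partial u(0)=\alpha$. On the graph, $\dot u$ has a negative derivative in $u$, so $0<\partial u(t)<\alpha$ for $t>0$. Hence $\partial l>0$ and

$$\nu=(\alpha-\partial u)/\Delta\in(0,\alpha/\Delta).$$

Because $\alpha(\gamma-1)<\Delta$, it follows that

$$\sigma\,\partial\ln\varphi=1-(\gamma-1)\nu+\partial\ln M>0.$$

The long-run elasticities follow from (7)–(8) and $X\to X^*$. This proves (i).

Formula (A.5) becomes

$$\frac{\partial W}{\partial\ln\omega}=\int_0^\infty e^{-\delta t}\Big\{[\beta c^{1-\gamma}+\zeta(2-\beta)gq]\nu+(2-\beta-\omega)\xi gq\,\partial\ln\varphi\Big\}dt.$$

By (i), this is positive for $\omega\le2-\beta$, proving (ii).

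For (iii), hold future $l$ and $\varphi$ fixed. An increment to $\ln N$ then decays at rate $(1-\zeta)g$, so its social value is

$$\tilde q(t)=\int_t^\infty e^{-\int_t^\tau[\delta+(1-\zeta)g]}c(\tau)^{1-\gamma}d\tau.$$

Solving (6) gives

$$q(t)=\frac{1-\beta}{2-\beta}\int_t^\infty e^{-\int_t^\tau(\delta+g)}c(\tau)^{1-\gamma}d\tau.$$

The marginal benefit of data is $\xi g\tilde q/\varphi$, and by (5) the marginal privacy cost is $\xi gq/\varphi$. Their ratio exceeds $(2-\beta)/(1-\beta)$. Q.E.D.

### A.6. Proof of Proposition 5: Slackness of the Constraint

By (8),

$$\sigma\ln\chi+(\sigma+\gamma-1)\ln N=\text{const}+\ln\frac l{(1-l)^{\gamma+\sigma}}. \tag{A.6}$$

Differentiating gives

$$\sigma\frac{\dot\chi}\chi=K(l)\dot v-(\sigma+\gamma-1)g,\qquad K(l)=\frac{1-l+(\gamma+\sigma)l}{(\xi-\alpha)(1-l)+\gamma(1-\alpha)l}. \tag{A.7}$$

Along the graph, $\dot\chi/\chi$ is thus a continuous function $G(X)$, negative for $X\ge X^*$. Let $\hat X=\sup\{X:G(X)>s\}$, with $\sup\emptyset=0$. Then $\hat X<X^*$. The first claim follows because $X$ moves continuously and monotonically to $X^*$.

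Lemma 2(i) gives $G(0+)=nK(0)/\sigma=\bar s$, so $\hat X>0$ if $s<\bar s$. The function $K$ is nonincreasing exactly when $\gamma(1-\xi)\ge\xi(\sigma-1)$. If also $\gamma\ge1$, Lemma 2(ii) gives $G<\bar s$ everywhere. Q.E.D.

### A.7. Proof of Proposition 6: Escape from the Growth Trap

Drop the constant in utility, so that $U=-c^{1-\gamma}/(\gamma-1)-\varphi^\sigma<0$. Let $W$ be the unconstrained value function. A superscript $u$ denotes the unconstrained policy or costate at the current $(N,L)$. Put $\tilde\chi=e^{-st}\chi$, taken left-continuous.

Consider the relaxed problem $\mathcal P_T$, which imposes the constraint only on $[0,T]$ and has terminal payoff $e^{-\delta T}W(N(T),L(T))$. Call a date *free* if $X\ge\hat X$ and $\chi\ge\chi^u$. From a free date the unconstrained path is feasible by Proposition 5, so by Proposition 1 it is the unique optimal continuation.

We show that $\mathcal P_T$ has a solution and that, for large $T$, every solution has a free date in $(0,T]$. Such a solution is feasible in the original problem, so the two problems have the same value. Every optimum of the original problem then solves $\mathcal P_T$ and follows the unconstrained policy after $T$. The limits in the proposition follow from $X\to X^*$ and (7)–(8).

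**Step 1: Existence.** Along a maximizing sequence, $\int_0^T\varphi^\sigma dt$ is bounded. Since $dN^{1-\zeta}/dt\le C\varphi^\xi$, the paths of $N$ are uniformly bounded. So are $c$ and $\varphi=\chi c$, and hence $N$ is uniformly Lipschitz.

Pass to a subsequence along which $N$ converges uniformly, $\tilde\chi$ converges pointwise by Helly's theorem, and $l$ converges weakly. Then $c$ and $\varphi$ converge weakly, with $c=BN(1-l)$ and $\varphi=\chi c$ in the limit. Both $U$ and the research technology are concave in $(l,\varphi)$. So the limit attains at least the supremum, and its $\dot N$ is at most the value in (4).

At fixed $(c,\varphi)$, the function $\eta LN^\zeta\varphi^\xi(1-c/(BN))^{1-\xi}$ is increasing in $N$. Monotone iteration from the limit therefore gives an exact solution of (4) with the same $(c,\varphi)$ and weakly larger $N$. It is optimal because $W_N>0$.

**Step 2: Necessary conditions.** Fix a solution and put $m=\xi gq-\sigma\varphi^\sigma$. Apply the maximum principle to $l$, holding the path of $\chi$ fixed. Then $l$ maximizes $H$ along the ray $\varphi=\chi c$, and

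$$\dot q=[\delta+(1-\zeta)g]q-c^{1-\gamma}-m,\qquad q(T)=q^u(T)>0. \tag{A.8}$$

Where $q>0$ and $\chi>0$, the maximizer is unique and interior, and it satisfies $c^{1-\gamma}+m=(1-\xi)gq/z$. Where $\chi=0$, we have $l=m=0$. Thus $\dot q\le[\delta+(1-\zeta)g]q$ while $q>0$. Integrating backward shows that $q>0$ on $[0,T]$.

Next, $\tilde\chi(T)>0$. Written in terms of $l/\chi$, the first-order condition is continuously differentiable up to $\chi=0$, where it has a unique positive nondegenerate root. So near $\chi=0$, uniformly in $t$, the maximizing $l$ and $g$ are Lipschitz in $\chi$. Moreover, the maximized Hamiltonian has slope $m/\chi\ge C>0$. If $\tilde\chi(T)=0$, replace $\tilde\chi$ by $\max\{\tilde\chi,\varepsilon\}$ and remaximize over $l$. With $I=\int_0^T(\varepsilon-\tilde\chi)^+dt>0$, the state changes by $O(I)$ and the payoff rises by at least $C'I-o(I)$ for some $C'>0$. This contradicts optimality.

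The Hamiltonian is strictly concave in $(c,\varphi)$, with partial derivatives $-m/c$ and $m/\varphi$ at the chosen point. Any other choice $(c_1,\varphi_1)$ therefore satisfies

$$H(c_1,\varphi_1;q)-H(c,\varphi;q)<m\left(\frac{\varphi_1}\varphi-\frac{c_1}c\right). \tag{A.9}$$

Let $\chi^\circ$ be the ratio at the unrestricted maximizer of $H(\cdot\,;q)$. By (A.9), $m$ has the sign of $\chi^\circ-\chi$. By (8) and (A.6), $\chi^\circ$ is smooth in $(N,L,q)$, is strictly increasing in $q$, and equals $\chi^u$ at $q=q^u$.

Define $\Lambda(t)=\int_t^Te^{-\delta(\tau-t)}m(\tau)\,d\tau$. Lowering $\ln\tilde\chi$ by a constant after date $t$ is feasible, so $\Lambda\ge0$. Multiplying $\ln(\chi_0/\tilde\chi)$ by $1\pm\varepsilon$ is also feasible. By Fubini's theorem, this gives $\int e^{-\delta t}\Lambda\,d\ln(\chi_0/\tilde\chi)=0$.

Hence $\Lambda=0$ on $\Sigma$, the support of $d\tilde\chi$ in $(0,T)$. At $t\in\Sigma$, nonnegativity of $\Lambda$ implies $m(t-)\ge0\ge m(t+)$, that is, $\chi(t-)\le\chi^\circ(t)\le\chi(t+)$. Since $\chi$ cannot jump upward,

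$$\Lambda=m=0\quad\text{and}\quad\chi=\chi^\circ\quad\text{on }\Sigma. \tag{A.10}$$

Off $\Sigma$, $\tilde\chi$ is locally constant. It follows that $\chi$ is Lipschitz, $m$ is continuous, and $N$ and $q$ are continuously differentiable on $(0,T]$. Whenever $m=0$, the unconstrained equations hold at that instant. The growth rate of $\chi^\circ$ is then given by (A.7), with $\dot v=\rho-XF(l)$.

**Step 3: Two bounds on $\Sigma$.** We claim that, at every $t\in\Sigma$,

$$q\le(BN)^{1-\gamma}/\delta,\qquad\text{and}\qquad q\ge q^u\ \text{ if }X\le X^*. \tag{A.11}$$

By (A.8), $d(q-\Lambda)/dt\ge\delta(q-\Lambda)-c^{1-\gamma}$. Continuing along the unconstrained path after $T$, with $\Lambda=0$, we obtain

$$q(t)\le\int_t^\infty e^{-\delta(\tau-t)}c^{1-\gamma}d\tau.$$

This is at most $\gamma-1$ times the absolute continuation payoff. Stopping research forever is feasible and pays $-(BN)^{1-\gamma}/[(\gamma-1)\delta]$, which gives the first bound.

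For the second, let $k=s+g^*(\sigma+\gamma-1)/\sigma$ and $E=H-g^*q+k\Lambda$. The envelope theorem and (A.10) give $\dot H=\rho gq+sm$ almost everywhere. Using (A.8), $\dot\Lambda=\delta\Lambda-m$, and $n=\Delta g^*$, we find

$$\dot E-\delta E=-\delta U+g^*\big[c^{1-\gamma}+(\gamma-1)(\alpha gq-m/\sigma)\big]=-\delta^*U. \tag{A.12}$$

Let $Q(q)=\max H(\cdot\,;q)-g^*q$ at the current state. Integrating (A.12) along the unconstrained path shows that $Q(q^u)=\delta^*W$. On our path, therefore, $E(T)\le\delta^*W(N(T),L(T))$. Integrating (A.12) backward bounds $E(t)$ by $\delta^*$ times the continuation payoff, and hence by $\delta^*W(N(t),L(t))$.

On $\Sigma$, this says $Q(q)\le Q(q^u)$. The derivative of $Q$ is the maximizing $g$ less $g^*$. If $X\le X^*$, it is negative for $q<q^u$. So $q\ge q^u$.

For the rest of the proof, suppose the solution has no free date in $(0,T]$.

**Step 4: Every $t\in\Sigma$ has $X<\hat X$.** If $\hat X\le X\le X^*$, then (A.10)–(A.11) make $t$ free. Suppose instead that $t_0\in\Sigma$ and $X(t_0)>X^*$.

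At any date with $X\ge X^*$ and $m\le0$, we have $\chi^\circ\le\chi<\chi^u$, so $q<q^u$. Apply (A.9) to the unconstrained choice, and add the inequality expressing its optimality at $q^u$. This gives $(q-q^u)(g-g^u)>0$, so $g<g^u$. In particular, $\dot X>0$ if $X=X^*$. Thus $X$ cannot reach $X^*$ from above while $m\le0$.

Nor can an interval on which $m>0$ begin after $t_0$ while $X>X^*$. At its left endpoint, $m=0$ and $q<q^u$, so $l<\ell(X)$. Lemma 2(ii) gives $\dot v<0$, and $\chi^\circ$ is strictly falling by (A.7). But the interval lies outside $\Sigma$, so $\chi$ is nondecreasing on it. This forces $m<0$ just after the endpoint, a contradiction.

Hence $m\le0$ and $X>X^*$ on $[t_0,T]$. It follows that $q(T)<q^u(T)$, contradicting (A.8).

**Step 5: Bounds independent of $T$.** Let $W_0$ be the payoff from never doing research. Choosing $\tilde\chi=\varepsilon$ and $l=\varepsilon^\sigma$ on $[0,1]$, and stopping afterward, costs $O(\varepsilon^\sigma)$. It raises $N(1)$ by an amount of the larger order $\varepsilon^{\xi+\sigma(1-\xi)}$. So some feasible plan pays $W_1>W_0$.

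Choose $T_1$ with $(1-e^{-\delta T_1})W_0<W_1$. As $\tilde\chi(0+)\to0$, knowledge converges uniformly to $N_0$ on $[0,T_1]$. Since all payoffs are negative, the total payoff is then at most $(1-e^{-\delta T_1})W_0+o(1)$. Thus, for $T\ge T_1$, $\chi(0+)$ has a positive lower bound independent of $T$.

Let $\Xi=\sigma\ln\chi+(\sigma+\gamma-1)\ln N$. On $\Sigma$, Step 4, (8), and (A.11) give

$$l\ge\ell(X),\qquad P(l)\le(1-\xi)\hat X/\delta.$$

So $g$ and, by (A.6), $\Xi$ are bounded above on $\Sigma$, independently of $T$.

By Lemma 2(i), $\dot v$ is bounded away from zero on the graph over $(0,\hat X]$. By Lemma 2(ii), the same holds above that part of the graph. Hence $\dot\Xi=K\dot v$ has a positive lower bound almost everywhere on $\Sigma$. Off $\Sigma$, we have $\dot\Xi\ge(\sigma+\gamma-1)g$. Therefore $\dot\Xi\ge Cg$ almost everywhere, with $C>0$ independent of $T$.

Integrating shows that $N$ is uniformly bounded on $\Sigma$. Since $X<\hat X$ there and population grows, $\Sigma\subset(0,T_0]$ for some $T_0$ independent of $T$. Moreover, $\Xi(t)\ge\Xi(0+)$ bounds $\chi$ away from zero on $\Sigma$, and $\chi$ does not fall off $\Sigma$. We conclude that $\chi\ge\underline\chi>0$ on $(0,T]$, with $\underline\chi$ independent of $T$.

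**Step 6: Contradiction.** The last bound implies

$$-U\ge C_0\equiv\min_{c>0}\left\{\frac{c^{1-\gamma}}{\gamma-1}+(\underline\chi c)^\sigma\right\}>0.$$

So the continuation payoff at $T/2$ is at most $-C_0(1-e^{-\delta T/2})/\delta$.

Choose $\bar N$ with $(B\bar N)^{1-\gamma}/(\gamma-1)<C_0/2$. At $T/2$, let the planner instead set $\chi=\underline\chi$ and $l=1/2$ until $N\ge\bar N$, and then stop research. This plan is feasible. Its first phase has bounded flow cost and lasts $O(1/L(T/2))$. It therefore pays at least $-C_0/(2\delta)-O(e^{-nT/2})$, which is strictly better for large $T$. This contradicts optimality, so a free date exists. Q.E.D.
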